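\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{{\rm SL}(2,\mathbb{R})}
\newcommand{\Id}{{\rm Id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of polynomial gap decay]{A short proof of polynomial gap decay for $C^{k}$ quasi-periodic Schr\"{o}dinger operators}
\author{Claude}
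\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quasi-periodic Schr\"{o}dinger operator with Diophantine frequency and small $C^{k}$ potential $V$, we give a short proof that the spectral gap with label $m$ has length at most $C\|V\|_{k}|m|^{-k}$. This contains the theorem of Cai and Wang, where the exponent is $k/9$, and improves the exponent $k-34\tau$ of Cai, Gao and He. The proof combines Weyl's criterion with a KAM iteration in which every cocycle and every conjugacy is a trigonometric polynomial, measured in the sup norm. Homogeneity of the spectrum follows as an application.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^{d}=\R^{d}/\Z^{d}$. A potential $V\in C^{0}(\T^{d},\R)$, a frequency $\alpha\in\R^{d}$ and a phase $\theta\in\T^{d}$ determine the quasi-periodic Schr\"{o}dinger operator
\begin{equation*}
(H_{V,\alpha,\theta}u)_{n}=u_{n+1}+u_{n-1}+V(\theta+n\alpha)u_{n},\qquad u\in\ell^{2}(\Z).
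\end{equation*}
The choice $d=1$, $V(\theta)=2\lambda\cos2\pi\theta$ gives the almost Mathieu operator. We fix $\alpha$ with $1,\alpha_{1},\dots,\alpha_{d}$ rationally independent. The spectrum is then the same for all phases, and we call it $\Sigma_{V}$. This paper concerns the structure of $\Sigma_{V}$ when $V$ is small and has only finitely many derivatives.

\subsection{Spectral gaps}
The gaps of $\Sigma_{V}$ are the bounded components of its complement. By the Gap-Labelling Theorem \cite{JM,DS}, the integrated density of states equals $-\la m,\alpha\ra \bmod \Z$ on each gap, for a unique $m\in\Z^{d}\backslash\{0\}$, and no label $m$ is used twice. We write $G_{m}(V)$ for the gap with label $m$, or for the empty set if there is none. The sign convention for $m$ does not affect our estimates. Put $|n|=|n_{1}|+\dots+|n_{d}|$. For $\gamma>0$ and $\tau>d$, the Diophantine condition $\alpha\in{\rm DC}_{d}(\gamma,\tau)$ means that
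\begin{equation*}
\|\la n,\alpha\ra\|_{\R/\Z}\geq\gamma|n|^{-\tau},\qquad \forall\ n\in\Z^{d}\backslash\{0\}.
\end{equation*}

For small analytic potentials and Diophantine frequencies, upper bounds on the gaps go back to Moser and P\"{o}schel \cite{MP}, who treated a restricted set of labels. Hadj Amor \cite{HA} obtained sub-exponential decay for all labels, using the KAM scheme of Eliasson \cite{Eli}. Damanik and Goldstein \cite{DG} proved exponential decay for continuum operators by multi-scale analysis, and Leguil-You-Zhao-Zhou \cite{LYZZ} brought the rate arbitrarily close to the width of analyticity.

For $C^{k}$ potentials, Cai and Wang \cite[Theorem 1.1]{CW} proved the bound \eqref{cw} below when $k\geq D_{0}\tau$, with $D_{0}$ a numerical constant. Recently Cai, Gao and He \cite{CGH} raised the exponent from $k/9$ to $k-34\tau$ for $k>182\tau+2$. They also gave examples showing that it cannot exceed $k+6\tau$ when $k>361\tau$. Both proofs iterate an analytic KAM theorem along analytic approximations, reduce the cocycle at a gap edge to a parabolic constant, estimate this constant and the conjugacy in terms of $m$, and conclude with the Moser-P\"{o}schel argument. We prove the following by a shorter route.

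\begin{theorem}\label{main}
Let $\alpha\in{\rm DC}_{d}(\gamma,\tau)$ and $V\in C^{k}(\T^{d},\R)$ with $k\geq60\tau$. There are $\varepsilon_{0},C_{0}>0$, depending only on $\gamma,\tau,k,d$, such that $\|V\|_{k}\leq\varepsilon_{0}$ implies
\begin{equation}\label{bound}
|G_{m}(V)|\leq C_{0}\|V\|_{k}\,|m|^{-k},\qquad\forall\ m\in\Z^{d}\backslash\{0\}.
\end{equation}
In particular, if $\|V\|_{k}\leq\varepsilon:=\min\{\varepsilon_{0},C_{0}^{-4/3}\}$, then
\begin{equation}\label{cw}
|G_{m}(V)|\leq\varepsilon^{\frac14}|m|^{-\frac k9},\qquad\forall\ m\in\Z^{d}\backslash\{0\}.
\end{equation}
\end{theorem}

Two observations shorten the proof. First, at scale $N$ we replace $V$ by a trigonometric polynomial, and in the KAM step we replace the matrix exponential by a product of three shears. All cocycles and conjugacies are then trigonometric polynomials. One step multiplies their order by a constant, while the scales grow like $N\mapsto N^{3/2}$. So the iterates never have to be truncated, and the sup norm is the only norm needed.

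Second, we stop the iteration at the scale $N=|m|$. The conjugacy then has degree too small to cancel the rotation number of the gap. This forces the conjugated cocycle to be close to an \emph{elliptic} constant, which yields an approximate eigenfunction at the midpoint of the gap. Thus we need no reducibility theorem, no comparison of successive resonances, and no Moser-P\"{o}schel argument at the gap edge.

Several ingredients are borrowed. Removing a resonance by a rotation is due to Moser-P\"{o}schel \cite{MP} and Eliasson \cite{Eli}. Running a Newton scheme along smoothings of the data is the method of Moser and Zehnder \cite{Zeh}, applied to cocycles in \cite{Cha,CCYZ}. Almost reducibility has been used to study gaps in \cite{HA,AYZ}, and approximate Bloch waves are a main tool in \cite{AJ}. From the literature we assume only the gap labelling and the standard properties of the rotation number and the density of states stated in Section \ref{pre}.

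\subsection{Homogeneous spectrum}
The following notion of Carleson \cite{Car} is a basic hypothesis in the inverse spectral theory of Sodin and Yuditskii \cite{SY}.

\begin{definition}
A compact set $\Sigma\subset\R$ is $\mu$-homogeneous if $|\Sigma\cap(E-r,E+r)|>\mu r$ whenever $E\in\Sigma$ and $0<r<\diam\Sigma$.
\end{definition}

For small analytic potentials, homogeneity was proved in \cite{DGL,LYZZ}. The $C^{k}$ case is the second theorem of \cite{CW}, and Cai-Lv-Wang \cite{CLW} extended it to $k>17\tau+2$. That range is larger than ours. We include the result because our iteration also gives the required H\"{o}lder continuity of the density of states in a few lines.

\begin{theorem}\label{homo}
Under the assumptions of Theorem \ref{main}, with $\|V\|_{k}\leq\varepsilon_{0}$, the set $\Sigma_{V}$ is $\mu$-homogeneous for some $\mu=\mu(\gamma,\tau,k,d)\in(0,1)$.
\end{theorem}

\subsection{Structure of the paper}
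Section \ref{pre} fixes notation and collects standard facts. Section \ref{dyn} contains the KAM step and its iteration. Theorem \ref{main} is proved in Section \ref{gap}, and Theorem \ref{homo} in Section \ref{hom}.

\section{Preliminaries}\label{pre}

Matrices carry the Euclidean operator norm, so $\|A^{-1}\|=\|A\|\geq1$ for $A\in\SL$. We write $\|F\|_{0}=\sup_{\theta}\|F(\theta)\|$ and $\|V\|_{k}=\max_{|j|\leq k}\|\partial^{j}V\|_{0}$. The average of $F$ over $\T^{d}$ is $[F]$. We put $e(x)=e^{2\pi ix}$, and $R_{\varphi}$ is the rotation of $\R^{2}$ by the angle $2\pi\varphi$. From now on $\alpha\in{\rm DC}_{d}(\gamma,\tau)$. Positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $\gamma,\tau,k,d$.

\subsection{Quasi-periodic cocycles and conjugacies}
A continuous map $M:\T^{d}\to\SL$ defines the cocycle $(\theta,v)\mapsto(\theta+\alpha,M(\theta)v)$, which we also call $M$. All our cocycles are homotopic to constants. The equation $H_{V,\alpha,\theta}u=Eu$ corresponds to the Schr\"{o}dinger cocycle
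\begin{equation*}
S_{E}^{V}(\theta)=\begin{pmatrix}E-V(\theta)&-1\\1&0\end{pmatrix}.
\end{equation*}

A \emph{conjugacy} is a continuous map $B:\R^{d}\to\SL$ with $B(\theta+p)=\pm B(\theta)$ for all $p\in\Z^{d}$. As a map $\T^{d}\to{\rm PSL}(2,\R)$, it is homotopic to $R_{\la n,\theta\ra/2}$ for a unique $n=:\deg B\in\Z^{d}$. Degrees add under products. The conjugated cocycle
\begin{equation*}
M^{B}(\theta):=B(\theta+\alpha)^{-1}M(\theta)B(\theta)
\end{equation*}
is again $\Z^{d}$-periodic, and
\begin{equation}\label{lip}
(M^{B})^{Z}=M^{BZ},\qquad\|M_{1}^{B}-M_{2}^{B}\|_{0}\leq\|B\|_{0}^{2}\,\|M_{1}-M_{2}\|_{0}.
\end{equation}

\subsection{Fibered rotation number}
We refer to \cite{Her,JM} and \cite[Section 2]{LYZZ} for the following facts. Parametrize the rays of $\R^{2}$ by $y\mapsto(\cos2\pi y,\sin2\pi y)$. The action of $M(\theta)$ on rays lifts to increasing homeomorphisms $\Phi_{\theta}$ of $\R$, continuous in $\theta\in\T^{d}$. The limit
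\begin{equation*}
\lim_{n\to\infty}\frac1n\,\Phi_{\theta+(n-1)\alpha}\circ\dots\circ\Phi_{\theta}(y)
\end{equation*}
exists and is independent of $\theta$ and $y$. Its class modulo $\Z$ is the fibered rotation number $\rho(M)$. The limit is monotone in the family $(\Phi_{\theta})$. When $\Phi_{\theta}=\Phi$ is independent of $\theta$, it is Poincar\'{e}'s rotation number, which is continuous in $\Phi$. For a constant $A\in\SL$,
\begin{equation}\label{const}
\cos2\pi\rho(A)\ \text{ is the point of $[-1,1]$ nearest to }\ \tfrac12\tr A.
\end{equation}
In particular, $A$ is elliptic (that is, $|\tr A|<2$) if $2\rho(A)\notin\Z$. Under a conjugacy,
\begin{equation}\label{rot}
2\rho(M^{B})=2\rho(M)-\la\deg B,\alpha\ra\mod\Z.
\end{equation}

\subsection{Integrated density of states}
Let $\cN_{V}(E)$ be the limiting proportion of eigenvalues below $E$ of the restrictions of $H_{V,\alpha,\theta}$ to long intervals. This function is continuous and nondecreasing, and its points of increase form $\Sigma_{V}$. Moreover,
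\begin{equation}\label{ids}
\cN_{V}(E)=1-2\rho(S_{E}^{V})\mod\Z,
\end{equation}
see \cite{AS,DS}. Thus $2\rho(S^{V}_{E})=\la m,\alpha\ra\bmod\Z$ on the closure of $G_{m}(V)$. If $\sigma=\|V-W\|_{0}$, then the min-max principle and self-adjointness give
\begin{equation}\label{stab}
\begin{gathered}
\cN_{V}(E-\sigma)\leq\cN_{W}(E)\leq\cN_{V}(E+\sigma),\\
|\dist(E,\Sigma_{V})-\dist(E,\Sigma_{W})|\leq\sigma.
\end{gathered}
\end{equation}
Since $\Sigma_{0}=[-2,2]$, we have $\Sigma_{V}\subset[-3,3]$ when $\|V\|_{0}\leq1$.

\subsection{Polynomial approximation}
A function on $\R^{d}$ has \emph{order at most $L$} if it is a linear combination of the $e(\la n,\theta\ra)$ with $n\in\frac12\Z^{d}$ and $|n|\leq L$. If it is $\Z^{d}$-periodic, only $n\in\Z^{d}$ occur. Let $\cP_{L}$ be the set of conjugacies $B$ of order at most $L$ with $|\deg B|\leq L$. Then $\cP_{L}\cP_{L'}\subset\cP_{L+L'}$. Inversion in $\SL$ is linear in the entries, so conjugating a cocycle by an element of $\cP_{L}$ raises its order by at most $2L$.

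We use Jackson's classical approximation theorem in the following form.

\begin{lemma}\label{jackson}
There is $C_{1}=C_{1}(k,d)\geq1$ such that, for $V\in C^{k}(\T^{d},\R)$ and real $N\geq1$, some $V_{N}:\T^{d}\to\R$ of order at most $N/40$ satisfies
\begin{equation*}
\|V-V_{N}\|_{0}\leq C_{1}\|V\|_{k}N^{-k}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a smooth, real, even function $\chi$ on $\R^{d}$, supported in $\{|x|\leq1/40\}$ and equal to $1$ near $0$. It is the Fourier transform of a real Schwartz function $\kappa$ with integral $1$ whose higher moments all vanish. Set
\begin{equation*}
V_{N}(\theta)=\int_{\R^{d}}V(\theta-y/N)\kappa(y)\,dy=\sum_{n\in\Z^{d}}\chi(n/N)\widehat V(n)e(\la n,\theta\ra).
\end{equation*}
By Taylor's formula, $V(\theta-y/N)-V(\theta)$ is a polynomial in $y$ without constant term, plus $O(\|V\|_{k}|y|^{k}N^{-k})$. Integrating against $\kappa$ gives the estimate.
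\end{proof}

\section{Dynamical estimates for polynomial cocycles}\label{dyn}

\subsection{Polynomial KAM step}
The matrices
\begin{equation*}
X_{1}=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad X_{2}=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad X_{3}=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}
\end{equation*}
are nilpotent and form a basis of ${\rm sl}(2,\R)$. Our substitute for the exponential is
\begin{equation*}
U(y_{1}X_{1}+y_{2}X_{2}+y_{3}X_{3}):=(\Id+y_{1}X_{1})(\Id+y_{2}X_{2})(\Id+y_{3}X_{3}).
\end{equation*}
This is a cubic polynomial map from ${\rm sl}(2,\R)$ to $\SL$, and on bounded sets
\begin{equation}\label{U}
U(Y)^{\pm1}=\Id\pm Y+O(\|Y\|^{2}).
\end{equation}

\begin{proposition}\label{step}
Let $M$ be a cocycle of order at most $L$, where $L\geq1$, and let $A\in\SL$ with $\|A\|\leq5$. Suppose that
\begin{equation*}
\zeta:=L^{5\tau}\|M-A\|_{0}\leq1.
\end{equation*}
Then there are $Z\in\cP_{10L}$ and $A_{+}\in\SL$ such that
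\begin{equation*}
\|Z\|_{0}^{2}\leq CL^{\tau},\qquad\|A_{+}\|\leq\|A\|+C\zeta,\qquad\|M^{Z}-A_{+}\|_{0}\leq C\zeta^{2}.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\delta=\gamma(3L)^{-\tau}<1$. The Diophantine condition gives
\begin{equation}\label{dc}
|e(\la n,\alpha\ra)-1|\geq4\delta,\qquad0<|n|\leq3L.
\end{equation}
Call a constant matrix \emph{non-resonant up to $L'$} if $|\lambda^{2}-e(\la n,\alpha\ra)|\geq\delta$ for both of its eigenvalues $\lambda$ and all $0<|n|\leq L'$.

\smallskip
{\bf Step 1: removing a resonance.} We find $Q\in\cP_{L}$ with $\|Q\|_{0}^{2}\leq4/\delta$ such that $A_{1}:=A^{Q}$ is constant, $\|A_{1}\|\leq\|A\|$, and $A_{1}$ is non-resonant up to the order of $M^{Q}$. Note that this order is at most $3L$.

If $A$ is non-resonant up to $L$, take $Q=\Id$. Otherwise $|\lambda^{2}-e(\la n^{*},\alpha\ra)|<\delta$ for an eigenvalue $\lambda$ of $A$ and some $0<|n^{*}|\leq L$. Then $\big||\lambda|^{2}-1\big|<\delta$, whereas $|\lambda^{2}-1|>3\delta$ by \eqref{dc}. So $\lambda$ is not real, and $A=PR_{\varphi}P^{-1}$ with $P\in\SL$. Changing the sign of $n^{*}$ if necessary, we may assume $\lambda=e(\varphi)$. With $J=R_{1/4}$ we have $JP^{-1}=P^{T}J$, and therefore
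\begin{equation*}
A=\cos(2\pi\varphi)\,\Id+\sin(2\pi\varphi)\,PP^{T}J.
\end{equation*}
Hence $\|P\|^{2}\leq6/|\sin2\pi\varphi|=12/|\lambda^{2}-1|\leq4/\delta$. Take $Q(\theta)=PR_{\la n^{*},\theta\ra/2}$. Then $A_{1}=R_{\varphi-\la n^{*},\alpha\ra/2}$ has norm $1$, and the squares of its eigenvalues lie within $\delta$ of $1$. By \eqref{dc}, it is non-resonant up to $3L$.

\smallskip
{\bf Step 2: the cohomological equation.} Write $M^{Q}=A_{1}(\Id+F)$. By \eqref{lip}, $\|F\|_{0}\leq CL^{\tau}\|M-A\|_{0}$. Since $\det(\Id+F)=1$, we have $\tr F=-\det F$. Thus the traceless part $G$ of $F$ satisfies $\|G\|_{0}\leq2\|F\|_{0}$ and $F=G+O(\|F\|_{0}^{2})$. We solve
\begin{equation}\label{coh}
A_{1}^{-1}Y(\theta+\alpha)A_{1}-Y(\theta)=G(\theta)-[G]
\end{equation}
using only the nonzero Fourier modes $n$ that occur in $G$. For each of them, $\widehat G(n)$ must be the image of $\widehat Y(n)$ under the operator
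\begin{equation*}
X\mapsto e(\la n,\alpha\ra)A_{1}^{-1}XA_{1}-X\qquad\text{on }{\rm sl}(2,\mathbb{C}).
\end{equation*}
This operator has norm at most $26$. If $\lambda_{1}^{\pm1}$ are the eigenvalues of $A_{1}$, its eigenvalues are $e(\la n,\alpha\ra)-1$ and $e(\la n,\alpha\ra)\lambda_{1}^{\pm2}-1$. All three have modulus at least $\delta$, by \eqref{dc} and Step 1. By Cramer's rule the inverse has norm $O(\delta^{-3})$. There are $O(L^{d})$ modes and $d<\tau$, so \eqref{coh} has a solution of order at most $3L$ with
\begin{equation*}
\|Y\|_{0}\leq CL^{d}\delta^{-3}\|G\|_{0}\leq C\zeta.
\end{equation*}
It takes values in ${\rm sl}(2,\R)$, because $\widehat Y(-n)$ is the complex conjugate of $\widehat Y(n)$.

\smallskip
{\bf Step 3: the new cocycle.} Set $Z=Q\,U(Y)$ and $A_{+}=A_{1}U([G])$. The factor $U(Y)$ has order at most $9L$, and the homotopy $U(tY)$ shows that it has degree $0$. So $Z\in\cP_{10L}$. As $F$, $G$ and $Y$ are all $O(\zeta)$ and $\zeta\leq1$, the bounds on $\|Z\|_{0}$ and $\|A_{+}\|$ follow from \eqref{U}. Finally, by \eqref{U} and \eqref{coh},
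\begin{align*}
A_{1}^{-1}M^{Z}(\theta)&=A_{1}^{-1}U(Y(\theta+\alpha))^{-1}A_{1}\,(\Id+F(\theta))\,U(Y(\theta))\\
&=\Id-A_{1}^{-1}Y(\theta+\alpha)A_{1}+G(\theta)+Y(\theta)+O(\zeta^{2})\\
&=\Id+[G]+O(\zeta^{2})=U([G])+O(\zeta^{2}).\qedhere
\end{align*}
\end{proof}

\subsection{Quantitative almost reducibility}
We now apply Proposition \ref{step} to the potentials $V_{N}$ of Lemma \ref{jackson}, passing from scale $N^{2/3}$ to scale $N$.

\begin{theorem}\label{ar}
Let $k\geq60\tau$. There is $C_{2}=C_{2}(\gamma,\tau,k,d)\geq2C_{1}$ with the following property. If $\eta:=C_{2}\|V\|_{k}\leq1$, then for every $E\in[-3,3]$ and every real $N\geq1$ there are $B\in\cP_{N/2}$ and $A\in\SL$ such that
\begin{equation}\label{ind}
\|B\|_{0}\leq N^{2\tau},\qquad\|A\|\leq5-\frac1N,\qquad\big\|(S_{E}^{V_{N}})^{B}-A\big\|_{0}\leq\eta N^{-k-4\tau}.
\end{equation}
\end{theorem}

\begin{proof}
Let $N_{0}>1$ be large in terms of $\gamma,\tau,k,d$, and set $C_{2}=2C_{1}N_{0}^{k+4\tau}$. For $N\leq N_{0}$ take $B=\Id$ and $A=S_{E}^{0}$. Then $\|A\|\leq4$, and the error is
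\begin{equation*}
\|V_{N}\|_{0}\leq2C_{1}\|V\|_{k}\leq\eta N^{-k-4\tau}.
\end{equation*}

It remains to treat $N>N_{0}$, assuming that $B'$ and $A'$ have been found at the scale $K=N^{2/3}$. The cocycle $M=(S_{E}^{V_{N}})^{B'}$ has order at most
\begin{equation*}
N/40+K\leq L:=N/30.
\end{equation*}
Lemma \ref{jackson} gives $\|V_{N}-V_{K}\|_{0}\leq\eta K^{-k}$. So by \eqref{lip} and the induction hypothesis,
\begin{equation*}
\|M-A'\|_{0}\leq\eta K^{-k-4\tau}+K^{4\tau}\eta K^{-k}\leq2\eta K^{4\tau-k}.
\end{equation*}
Since $k\geq60\tau$ and $\eta\leq1$, the number $\zeta=L^{5\tau}\|M-A'\|_{0}$ satisfies
\begin{equation*}
\zeta^{2}\leq4\eta^{2}N^{(46\tau-4k)/3}\leq4N^{-2\tau/3}\cdot\eta N^{-k-4\tau}.
\end{equation*}
In particular $\zeta\leq N^{-2}$, and Proposition \ref{step} applies to $M$ and $A'$. Let $B=B'Z$ and $A=A_{+}$. For $N_{0}$ large we have $B\in\cP_{K/2+N/3}\subset\cP_{N/2}$ and
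\begin{gather*}
\|B\|_{0}\leq CN^{\frac{4\tau}{3}+\frac\tau2}\leq N^{2\tau},\qquad\|A\|\leq5-\frac1K+\frac{C}{N^{2}}\leq5-\frac1N,\\
\big\|(S_{E}^{V_{N}})^{B}-A\big\|_{0}\leq C\zeta^{2}\leq\eta N^{-k-4\tau}.\qedhere
\end{gather*}
\end{proof}

\begin{remark}
The error in \eqref{ind} is smaller than the bound for $\|V-V_{N}\|_{0}$ by a power of $N$. We will return from $V_{N}$ to $V$ through \eqref{stab}, at the level of operators, where the norm of $B$ plays no role. This is why no derivatives are lost in \eqref{bound}.
\end{remark}

\section{Gap estimates via Weyl's criterion}\label{gap}

\subsection{Approximate Bloch waves}
A cocycle close to a constant has exactly the rotation number of a nearby constant. This is the first assertion below. The second is well known (compare \cite{HA}) and is used only in Section \ref{hom}.

\begin{lemma}\label{near}
Let $A\in\SL$ with $\|A\|\leq5$, and let $M$ be a cocycle with $\|M-A\|_{0}\leq\xi\leq\frac1{10}$. Then some $\tilde A\in\SL$ satisfies
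\begin{equation*}
\rho(\tilde A)=\rho(M),\qquad\|M-\tilde A\|_{0}\leq64\xi.
\end{equation*}
Moreover, $\|\rho(M)-\rho(A)\|_{\R/\Z}\leq C\sqrt\xi$.
\end{lemma}

\begin{proof}
Since $\|M(\theta)A^{-1}-\Id\|\leq5\xi$, the matrix $M(\theta)A^{-1}$ turns every ray by an angle at most $\arcsin5\xi\leq2\pi\cdot2\xi$. So if $\Phi$ is a lift of $A$, then $M$ has lifts with
\begin{equation*}
\Phi-2\xi\leq\Phi_{\theta}\leq\Phi+2\xi.
\end{equation*}
The map $\Phi+t$ is a lift of $R_{t}A$, and its rotation number $r(t)\in\R$ is continuous and nondecreasing in $t$. By monotonicity, $\rho(M)$ has a representative in the interval $[r(-2\xi),r(2\xi)]$. Hence $\rho(M)=\rho(R_{t}A)$ for some $|t|\leq2\xi$. Take $\tilde A=R_{t}A$, and note that $\|\tilde A-A\|\leq20\pi\xi\leq63\xi$.

By \eqref{const}, $\cos2\pi r(t)$ is Lipschitz in $t$ with a numerical constant. So $\cos2\pi x$ oscillates by $O(\xi)$ for $x\in[r(-2\xi),r(2\xi)]$, and this interval has length $O(\sqrt\xi)$. It contains $r(0)$, which proves the last assertion.
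\end{proof}

\begin{lemma}\label{weyl}
Let $W\in C^{0}(\T^{d},\R)$, let $B$ be a conjugacy with $b=\|B\|_{0}$, and let $A\in\SL$ be elliptic. If $\|(S_{E}^{W})^{B}-A\|_{0}\leq\xi$ and $b^{2}\xi\leq\frac12$, then
\begin{equation*}
\dist(E,\Sigma_{W})\leq6b^{2}\xi.
\end{equation*}
\end{lemma}

\begin{proof}
Choose a unit vector $v\in\mathbb{C}^{2}$ with $Av=\lambda v$, where $|\lambda|=1$. Put
\begin{equation*}
w_{n}=\begin{pmatrix}u_{n}\\u_{n}'\end{pmatrix}:=\lambda^{n}B(n\alpha)v,\qquad n\in\Z,
\end{equation*}
so that $b^{-1}\leq\|w_{n}\|\leq b$. The vector
\begin{equation*}
S_{E}^{W}(n\alpha)w_{n}-w_{n+1}=\lambda^{n}B((n+1)\alpha)\big((S_{E}^{W})^{B}(n\alpha)-A\big)v
\end{equation*}
has norm at most $b\xi$. Its components are $(E-W(n\alpha))u_{n}-u_{n}'-u_{n+1}$ and $u_{n}-u'_{n+1}$. With $H=H_{W,\alpha,0}$, it follows that for all $n$,
\begin{equation*}
|((H-E)u)_{n}|\leq2b\xi,\qquad\big(|u_{n}|^{2}+|u_{n-1}|^{2}\big)^{1/2}\geq\frac1b-b\xi\geq\frac1{2b}.
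\end{equation*}
Let $u^{T}$ equal $u$ on $\{1,\dots,2T\}$ and vanish elsewhere. Cutting off adds four boundary terms, each of size at most $b$. So
\begin{equation*}
\dist(E,\Sigma_{W})\leq\frac{\|(H-E)u^{T}\|_{\ell^{2}}}{\|u^{T}\|_{\ell^{2}}}\leq\frac{2b\xi\sqrt{2T}+4b}{\sqrt T/(2b)}.
\end{equation*}
As $T\to\infty$, the right side tends to $4\sqrt2\,b^{2}\xi$.
\end{proof}

\subsection{The upper bound on the gaps}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\varepsilon_{0}=(128C_{2})^{-1}$, so that $\eta=C_{2}\|V\|_{k}\leq\frac1{128}$. Suppose that $G_{m}(V)$ is not empty. Let $E\in[-3,3]$ be its midpoint and $g=\dist(E,\Sigma_{V})$ its half-length. Take $N=|m|$, and put
\begin{equation*}
\sigma=\|V-V_{N}\|_{0}\leq\eta N^{-k}.
\end{equation*}
We claim that $g\leq385\eta N^{-k}$, and may assume $g>\sigma$. Then $E\pm\sigma\in G_{m}(V)$, so \eqref{stab} gives $\cN_{V_{N}}(E)=\cN_{V}(E)$. By \eqref{ids},
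\begin{equation*}
2\rho(S_{E}^{V_{N}})=\la m,\alpha\ra\mod\Z.
\end{equation*}

Let $B$ and $A$ be given by Theorem \ref{ar}, and let $M=(S_{E}^{V_{N}})^{B}$. Since $|\deg B|\leq|m|/2$, the vector $m-\deg B$ is nonzero. So by \eqref{rot},
\begin{equation*}
2\rho(M)=\la m-\deg B,\alpha\ra\neq0\mod\Z.
\end{equation*}
The matrix $\tilde A$ of Lemma \ref{near} is therefore elliptic, and $\|M-\tilde A\|_{0}\leq64\eta N^{-k-4\tau}$. As $\|B\|_{0}^{2}\leq N^{4\tau}$ and $64\eta\leq\frac12$, Lemma \ref{weyl} applies. Together with \eqref{stab}, it yields
\begin{equation*}
g\leq\sigma+\dist(E,\Sigma_{V_{N}})\leq385\eta N^{-k}.
\end{equation*}
This is \eqref{bound} with $C_{0}=770C_{2}$. The bound \eqref{cw} follows because $C_{0}\varepsilon\leq\varepsilon^{1/4}$.
\end{proof}

\section{Homogeneous spectrum}\label{hom}

We keep $k\geq60\tau$ and $\|V\|_{k}\leq\varepsilon_{0}$. As in \cite{DGL,LYZZ,CW}, homogeneity comes from combining the gap bound with a separation of the gaps. Any H\"{o}lder exponent for the rotation number gives such a separation. The sharp exponent $\frac12$ is proved in \cite{CCYZ}, but the following is enough here.

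\begin{lemma}\label{holder}
For $E,E'\in[-3,3]$,
\begin{equation*}
\|2\rho(S_{E}^{V})-2\rho(S_{E'}^{V})\|_{\R/\Z}\leq C|E-E'|^{1/3}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $0<h:=|E-E'|\leq10^{-3}$. Take $B$ and $A$ from Theorem \ref{ar} for the energy $E$ and the scale $N=h^{-1/k}$. Both $S_{E}^{V}$ and $S_{E'}^{V}$ lie within $2h$ of $S_{E}^{V_{N}}$. After conjugation by $B$, both therefore lie within
\begin{equation*}
2hN^{4\tau}+h\leq3h^{2/3}\leq\tfrac1{10}
\end{equation*}
of $A$. Now apply the last assertion of Lemma \ref{near} to each of them, and use \eqref{rot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homo}]
Give the label $0$ to the two unbounded components of $\R\backslash\Sigma_{V}$, on which $2\rho=0\bmod\Z$. Let $E\in\Sigma_{V}$, $0<r<1$ and $I=(E-r,E+r)$. By \eqref{stab} we have $2<\diam\Sigma_{V}\leq6$, so $I$ meets at most one unbounded component. Hence the components that meet $I$ have distinct labels, and each has an endpoint in $I\cap\Sigma_{V}$.

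If there are such components, choose one whose label $m_{0}$ has least norm. It does not contain $E$, so it covers at most half of $I$. For the label $m$ of any other, Lemma \ref{holder} applied to the two endpoints gives
\begin{equation*}
\gamma(2|m|)^{-\tau}\leq\|\la m-m_{0},\alpha\ra\|_{\R/\Z}\leq Cr^{1/3}.
\end{equation*}
Thus $|m|\geq cr^{-1/(3\tau)}$. By Theorem \ref{main}, these other components have total length at most
\begin{equation*}
C\sum_{|m|\geq cr^{-1/(3\tau)}}|m|^{-k}\leq Cr^{\frac{k-d}{3\tau}}\leq Cr^{2}.
\end{equation*}
So there is $r_{0}=r_{0}(\gamma,\tau,k,d)\in(0,1)$ such that $|\Sigma_{V}\cap I|\geq r-Cr^{2}\geq r/2$ for $r\leq r_{0}$. For $r_{0}<r<\diam\Sigma_{V}$ we then have
\begin{equation*}
|\Sigma_{V}\cap(E-r,E+r)|\geq r_{0}/2>r_{0}r/12.
\end{equation*}
The theorem holds with $\mu=r_{0}/12$.
\end{proof}

\end{document}
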